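\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\mcr}[1]{\lfloor #1\rfloor}
\newcommand{\mxr}[1]{\lceil #1\rceil}
\DeclareMathOperator{\wend}{end}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dn}{down}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\QB}{QB}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title[Parabolic quantum $K$-theory Chevalley formulas]
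{A short proof of the parabolic\\ quantum $K$-theory Chevalley formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cancellation-free Chevalley formulas of Kouno,
Lenart, Naito, and Sagaki for the $T$-equivariant quantum $K$-theory of
Grassmannians of types $A$ and $C$, and of two-step flag manifolds of type $A$.
A single product, the one with the class of a point, shows that quantum
multiplication by the line bundle is classical multiplication followed by
explicit Demazure operators. A vanishing lemma for these operators then
replaces the sign-reversing involutions of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The (small) quantum $K$-theory ring of a smooth projective variety, due to
Givental \cite{Gi} and Lee \cite{Lee}, deforms the Grothendieck ring by means
of Euler characteristics on moduli spaces of rational curves.

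Let $G$ be a simply-connected simple complex algebraic group, $T\subset B$ a
maximal torus and a Borel subgroup, and $P_J\supset B$ the parabolic subgroup
attached to a subset $J$ of the set $I$ of Dynkin nodes. The $T$-equivariant
quantum $K$-ring $QK_T(G/P_J)$ has a basis of Schubert classes $[\cO^w]$,
indexed by the minimal coset representatives $w\in W^J$. A Chevalley formula
expands the quantum product $[\cO(-\vpi_k)]\star[\cO^w]$ in this basis, where
$\vpi_k$ is a fundamental weight with $k\notin J$.

For $G/B$, such a formula was proved by Lenart, Naito, and Sagaki \cite{LNS}.
Kato's homomorphism \cite{Ka} carries it to $G/P_J$, but many terms of the
image cancel. Kouno, Lenart, Naito, and Sagaki \cite{KLNS} determined the
surviving terms for Grassmannians of types $A$ and $C$, and for two-step flag
manifolds of type $A$. They classify the relevant paths in the quantum Bruhat
graph starting at an arbitrary $w\in W^J$, and match them by sign-reversing
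involutions. This takes five cases, with subcases, in type $C$, and eight
involutions for two-step flag manifolds.

In this paper, we prove all of these formulas (Theorems~\ref{thm:max} and
\ref{thm:two}) without constructing any involution. We start from the same two
theorems of \cite{LNS} and \cite{Ka}, and use no result of \cite{KLNS}. The
proof has two steps, common to the three families.
\begin{enumerate}
\item Quantum multiplication by $[\cO(-\vpi_k)]$ commutes with the left action
of the Weyl group, so it is determined by its value on the class of a point.
This value is a sum over at most four paths. It shows that the quantum product
is obtained from the classical one by applying certain Demazure operators
(Proposition~\ref{prop:op}).
\item The classical product is a combination of alternating sums $\cI^u$ of
Schubert classes. One application of the shellability of the Bruhat order
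gives a criterion for a Demazure operator to annihilate $\cI^u$
(Lemma~\ref{lem:van}). This disposes of the unwanted terms a whole sum at a
time.
\end{enumerate}

The closest earlier work concerns cominuscule varieties, which include the
Grassmannians of type $A$ and the Lagrangian Grassmannians. For these, Buch,
Chaput, Mihalcea, and Perrin \cite{BCMP} showed geometrically that the quantum
terms arise from the classical ones by a line neighborhood operator. Summers
\cite{Su} showed that this operator annihilates the ideal sheaf class $\cI^u$
unless $u$ lies above a fixed element. So in the cominuscule case the
conclusions of both steps are known, and the plan of our proof is theirs. Our
contribution is a derivation of the two steps that is short and needs neither
the geometry of curves nor the diagrams of the cominuscule theory. It therefore
covers all isotropic Grassmannians $\IG(k,2n)$ and all two-step flag manifolds.

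Three other lines of work are related. First, the incidence varieties and
$\IG(2,2n)$ were treated geometrically in \cite{Xu} and \cite{BPX}. Second,
Lenart, Naito, Sagaki, and Xu \cite{LNSX} proved a $K$-theoretic divisor axiom,
and proposed it as another route to cancellation-free formulas.
Proposition~\ref{prop:op} is a statement of the same kind, but its proof does
not use their theorem. Third, Fan, Guo, Li, and Xiong \cite{FGLX} obtained
positive Pieri rules, including the divisor case, for all partial flag
manifolds of type $A$. In that type their result is much more general than
ours; its proof checks recursions for a new diagrammatic model by a case
classification, and then applies Seidel products. They also combine
localization with the left Weyl group action of Mihalcea, Naruse, and Su
\cite{MNS}, as we do in step (1).

\section{Background}

Let $W$ be the Weyl group, with length function $\ell$ and Bruhat order $\le$.
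We write $\Lambda$ for the weight lattice, $\Phi^+$ for the set of positive
roots, $\alpha_i$ and $s_i$ for the simple roots and reflections, and $\theta$
for the highest root. For $J\subset I$, let $W_J$ be the parabolic subgroup,
$w_J$ its longest element, and $\Phi_J^+$ its set of positive roots. The
minimal and maximal elements of $vW_J$ are denoted by $\mcr{v}$ and $\mxr{v}$.
Both depend on $v$ in an order-preserving way \cite[Section~2.5]{BB}.

In type $A_{n-1}$, the elements of $W$ are the permutations of the letters
$1<\cdots<n$. In type $C_n$, they are the permutations $v$ of
$1<\cdots<n<\ol{n}<\cdots<\ol{1}$ with $v(\ol{\imath})=\ol{v(i)}$. We write
$v=[v(1),\ldots,v(n)]$. The \emph{greatest letter} is $n$ in type $A$, and
$\ol{1}$ in type $C$. The symbols $(i,j)$, $(i,\ol{\jmath})$, and
$(i,\ol{\imath})$ stand for the roots $\ve_i-\ve_j$, $\ve_i+\ve_j$, and
$2\ve_i$, and also for their reflections.

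Throughout the paper we are in one of the following cases, and we set
$\vpi:=\vpi_k$.
\[
\begin{array}{c|c|c|c|c}
\text{case} & \text{type} & I\setminus J & m & \beta\\ \hline
\text{(A)} & A_{n-1} & \{k\} & k & (k,k+1)\\
\text{(C)} & C_n & \{k\} & n & (k,\ol{k})\\
\text{(F)} & A_{n-1} & \{k_1<k_2\},\ \ k:=k_1 & k_2 & (k_1,k_2+1)
\end{array}
\]
In each case $w_J\beta=\theta$, and we have the reduced expression
\begin{equation}\label{eq:word}
s_\beta=s_ks_{k+1}\cdots s_m\cdots s_{k+1}s_k .
\end{equation}
Cutting after each element of $I\setminus J$ divides the positions
$1,\ldots,n$ into \emph{blocks}. An element of $W$ lies in $W^J$ exactly when
it increases on each block and, in case (C), has no barred entry in positions
$k+1,\ldots,n$.

\subsection{The quantum Bruhat graph}
Let $\rho$ be the half-sum of the positive roots. The graph $\QB(W)$ of
\cite{BFP} has vertex set $W$. For $\gamma\in\Phi^+$, it has an edge
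$v\to vs_\gamma$ labeled $\gamma$ when $\ell(vs_\gamma)-\ell(v)$ equals $1$
(a \emph{Bruhat edge}) or $1-2\pair{\rho}{\gamma^\vee}$ (a \emph{quantum
edge}).

\begin{prop}[\cite{Le2}]\label{prop:edge}
Let $i<j\le n$, or let $j=\ol{\imath}$ in type $C$. Arrange the letters
clockwise on a circle, in increasing order. There is an edge $v\to v(i,j)$ if
and only if no entry $v(h)$ with $i<h<j$ lies on the clockwise arc from $v(i)$
to $v(j)$. This edge is quantum exactly when $v(i)>v(j)$. The remaining
positive roots of type $C$ label only Bruhat edges.
\end{prop}

A reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest element of $W$
defines a \emph{reflection order} $\delta_1,\ldots,\delta_N$ on $\Phi^+$, by
$\delta_t:=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$.

\begin{thm}[\cite{Dy}]\label{thm:dyer}
Fix a reflection order. For $v\le y$, there is exactly one path of Bruhat edges
from $v$ to $y$ whose labels increase.
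\end{thm}

We also note that
\begin{equation}\label{eq:stay}
\text{a Bruhat edge $v\to vs_\gamma$ with $v\in W^J$ and
$\gamma\notin\Phi_J^+$ ends in $W^J$.}
\end{equation}
Indeed, $v\le\mcr{vs_\gamma}\le vs_\gamma$, and the first inequality is strict
because $s_\gamma\notin W_J$.

\subsection{The quantum alcove model}\label{sec:alcove}
This model comes from \cite{LP,LL}. The hyperplanes
$H_{\gamma,c}=\{\mu\mid\pair{\mu}{\gamma^\vee}=c\}$, for $\gamma\in\Phi^+$ and
$c\in\bZ$, cut $\Lambda\otimes\mathbb{R}$ into alcoves. A shortest path of
adjacent alcoves from the fundamental alcove $A_\circ$ to $A_\circ+\vpi$
crosses each $H_{\gamma,c}$ with $1\le c\le\pair{\vpi}{\gamma^\vee}$ once. We
record the roots $\gamma$ in the order of crossing, so that the $c$-th
occurrence of $\gamma$ corresponds to $H_{\gamma,c}$.

The following sequence $\Gamma(k)=\Gamma^1\Gamma^2$ arises from such a path, by
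\cite[Corollary~15.4]{LP} in type $A$ and \cite[Lemma~4.1]{Le1} in type $C$.
We take $\Gamma^2=R_1\cdots R_k$. In type $A$, the sequence $\Gamma^1$ is empty
and
\[
R_j=\bigl((j,n),(j,n-1),\ldots,(j,k+1)\bigr).
\]
In type $C$, we have $\Gamma^1=S_2\cdots S_k$, where
$S_j=\bigl((1,\ol{\jmath}),\ldots,(j-1,\ol{\jmath})\bigr)$, and
\[
R_j=S_j\,\bigl((j,\ol{k+1}),\ldots,(j,\ol{n}),\ (j,\ol{\jmath}),\
(j,n),\ldots,(j,k+1)\bigr).
\]
In both types, $\Gamma^2$ consists of the last occurrences in $\Gamma(k)$ of
all the roots in $\Phi^+\setminus\Phi^+_{I\setminus\{k\}}$. Hence its
hyperplanes pass through $\vpi$.

Let $\Gamma=(\gamma_1,\gamma_2,\ldots)$ be one of $\Gamma(k)$, $\Gamma^1$,
$\Gamma^2$. A set of indices $A=\{j_1<\cdots<j_s\}$ is \emph{$w$-admissible}
if $\gamma_{j_1},\ldots,\gamma_{j_s}$ are the successive labels of a path in
$\QB(W)$ starting at $w$. Let $\wend(w,A)$ be the end of this path, and
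$\dn(w,A)$ the sum of the coroots of the labels of its quantum edges. Set
\[
\wt(w,A):=-w\,\widehat{r}_{j_1}\cdots\widehat{r}_{j_s}(\vpi),
\]
where $\widehat{r}_j$ is the affine reflection in the hyperplane of $\gamma_j$.
We denote by $\A(w,\Gamma)$ the collection of $w$-admissible sets, and by
$\A_\lessdot(w,\Gamma)$ the subcollection of those with no quantum edge. For
$A\in\A(w,\Gamma(k))$, let $A^1$ be its part in $\Gamma^1$. The reflections
attached to $\Gamma^2$ fix $\vpi$, so
\begin{equation}\label{eq:wt}
\wt(w,A)=\wt(w,A^1),\qquad\text{which is $-w\vpi$ if $A^1=\emptyset$.}
\end{equation}

\subsection{The quantum $K$-theory of flag manifolds}\label{sec:qk}
The ring $QK_T(G/P_J)$ consists of the power series in the variables $Q_i$,
$i\notin J$, with coefficients in $K_T(G/P_J)$. Its product $\star$ reduces to
the ordinary product $\cdot$ at $Q=0$. The classes $[\cO^w]$, $w\in W^J$, of
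the opposite Schubert varieties form a basis of $K_T(G/P_J)$ over
$K_T(\mathrm{pt})=\bZ[\Lambda]$. We set $Q^\xi:=\prod_iQ_i^{d_i}$ for
$\xi=\sum_id_i\alpha_i^\vee$. We abbreviate $L:=[\cO(-\vpi)]$; this is the
class of a $G$-equivariant line bundle, and it restricts to $\be^{w\vpi}$ at
the fixed point $w$.

\begin{thm}\label{thm:full}\leavevmode
\begin{enumerate}
\item[(1)] {\rm(\cite{LNS})} For $w\in W$, we have in $QK_T(G/B)$
\[
L\star[\cO^w]=\sum_{A\in\A(w,\Gamma(k))}(-1)^{|A|}\,Q^{\dn(w,A)}\,
\be^{-\wt(w,A)}\,[\cO^{\wend(w,A)}].
\]
\item[(2)] {\rm(\cite{Ka})} For $w\in W^J$, the product $L\star[\cO^w]$ in
$QK_T(G/P_J)$ is obtained from the one in $QK_T(G/B)$ by replacing each
$[\cO^v]$ with $[\cO^{\mcr{v}}]$, and each $Q_j$, $j\in J$, with $1$.
\end{enumerate}
\end{thm}

We use this theorem for only one element $w$, apart from its specialization at
$Q=0$, which is the classical formula of \cite{LP}. Pull-back along
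$\pi_J:G/B\to G/P_J$ identifies $K_T(G/P_J)$ with the subring of $K_T(G/B)$
spanned by the $[\cO^v]$, $v\in W^J$. For $u\in W^J$, set
\[
\cI^u:=\sum_{A\in\A_\lessdot(u,\Gamma^2)}(-1)^{|A|}\,[\cO^{\wend(u,A)}].
\]
By \eqref{eq:wt}, the classical formula reads
\begin{equation}\label{eq:cl}
L\cdot[\cO^w]=\sum_{A^1\in\A_\lessdot(w,\Gamma^1)}(-1)^{|A^1|}\,
\be^{-\wt(w,A^1)}\,\cI^{\wend(w,A^1)}\qquad(w\in W^J).
\end{equation}
By \eqref{eq:stay}, all the Weyl group elements occurring here lie in $W^J$.

Left translation defines an action of $W$ on $K_T(G/P_J)$, semilinear over
$\bZ[\Lambda]$. This action permutes the classes of the $T$-fixed points
transitively, fixes $L$, and commutes with pull-back and push-forward along
$G$-equivariant maps. Extended so as to fix the $Q_i$, it is an action on
$QK_T(G/P_J)$ by ring automorphisms, because $G$ acts on the moduli spaces of
stable maps. See \cite{MNS} for these facts.

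Finally, we call a formula \emph{cancellation-free} if any two of its terms
with the same monomial in $Q$ and the same Schubert class have the same sign.

\section{Some lemmas on Demazure operators}

Set $\partial_J:=\pi_J^*(\pi_J)_*$ and $\partial_i:=\partial_{\{i\}}$. These
$\bZ[\Lambda]$-linear operators on $K_T(G/B)$ satisfy
\[
\partial_J[\cO^v]=[\cO^{\mcr{v}}],\qquad
\partial_i[\cO^v]=[\cO^{\min(v,\,vs_i)}].
\]
For a reduced expression $z=s_{i_1}\cdots s_{i_r}$, define an operator on
$K_T(G/P_J)$ by
\[
\psi_z:=\partial_J\,\partial_{i_1}\cdots\partial_{i_r}.
\]
We need only simple reflections and the elements $s_\beta$ and $s_ks_\beta$.
For the latter two we take the word \eqref{eq:word}, and that word without its
first letter.

\subsection{Reduction to the class of a point}
Call $v\in W^J$ \emph{extreme} if $v\beta=-\theta$. In type $A$ this means that
$v(k)=n$ and $v(m+1)=1$; in type $C$ it means that $v(k)=\ol{1}$.

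\begin{lem}\label{lem:ext}
If $v$ is extreme, then $vs_\beta=s_\theta v$, and
\[
\psi_{s_\beta}[\cO^v]=[\cO^{\mcr{vs_\beta}}],\qquad
\psi_{s_ks_\beta}[\cO^v]=[\cO^{\mcr{vs_\beta s_k}}].
\]
\end{lem}

\begin{proof}
The first equality holds since $vs_\beta v^{-1}=s_{v\beta}$. Multiply $v$ on
the right by the factors of the palindrome \eqref{eq:word}, one at a time. The
steps up to $s_m$ move the greatest letter to the right and leave $1$ in
position $m$. The remaining steps move this $1$ to the left. So every step
lowers the length, and is carried out by the corresponding $\partial_i$. For
$\psi_{s_ks_\beta}$, omit the last step.
\end{proof}

Let $p$ be the longest element of $W^J$, so that $[\cO^p]$ is the class of a
fixed point. In type $A$, the entries of each block of $p$ exceed those of the
later blocks. In type $C$, we have $p=[\ol{k},\ldots,\ol{1},k+1,\ldots,n]$.
Thus $p$ is extreme.

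\begin{lem}\label{lem:pt}
Two $\bZ[\Lambda]$-linear operators on $K_T(G/P_J)$ that commute with the left
action of $W$ and agree on $[\cO^p]$ are equal.
\end{lem}

\begin{proof}
They agree on the classes of all the fixed points. By the localization theorem,
these classes span the free module $K_T(G/P_J)$ after extension of scalars to
the fraction field of $\bZ[\Lambda]$.
\end{proof}

\begin{prop}\label{prop:op}
For all $\sigma\in K_T(G/P_J)$, we have $L\star\sigma=\Theta(L\cdot\sigma)$,
where
\[
\Theta:=\begin{cases}
1-Q_k\,\psi_{s_\beta} & \text{in cases {\rm(A)} and {\rm(C)},}\\
1-Q_{k_1}\psi_{s_k}-Q_{k_1}Q_{k_2}\,(\psi_{s_\beta}-\psi_{s_ks_\beta})
 & \text{in case {\rm(F)}.}
\end{cases}
\]
\end{prop}

\begin{proof}
On each side, the coefficient of a monomial in $Q$ is $\bZ[\Lambda]$-linear in
$\sigma$ and commutes with $W$. By Lemma~\ref{lem:pt}, we may therefore assume
that $\sigma=[\cO^p]$. Then $L\cdot\sigma=\be^{p\vpi}[\cO^p]$.

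Let us list the $p$-admissible sets. The first edge of the path is quantum, by
\eqref{eq:stay} and the maximality of $p$. By Proposition~\ref{prop:edge}, its
label is some $(i,j)$ with $i\le k<j$, where $j\le n$ or $j=\ol{\imath}$, and
$p(i)>p(h)>p(j)$ whenever $i<h<j$. Since $p$ increases on each block, we get
$i=k$, and $j$ is either $\ol{k}$ or the first position of a block. So the
label is $\alpha_k$ or $\beta$. Both roots do label quantum edges from $p$.
Each occurs just once in $\Gamma(k)$, within $\Gamma^2$, and $\alpha_k$ is the
last root of $\Gamma(k)$.

If $\beta=\alpha_k$, there are thus two admissible sets, and
Theorem~\ref{thm:full} gives
\[
L\star[\cO^p]=\be^{p\vpi}\bigl([\cO^p]-Q_k[\cO^{\mcr{ps_\beta}}]\bigr).
\]

If $\beta\ne\alpha_k$, the roots following $\beta$ are the $(k,j)$ with $j$ in
the second block. Now $ps_\beta$ has $1$ in position $k$ and increases on that
block. Hence, among these roots, only $\alpha_k$ labels an edge from
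$ps_\beta$, and this is a Bruhat edge. There are thus four admissible sets, and
\[
L\star[\cO^p]=\be^{p\vpi}\bigl([\cO^p]-Q_k[\cO^{\mcr{ps_k}}]
-q\,[\cO^{\mcr{ps_\beta}}]+q\,[\cO^{\mcr{ps_\beta s_k}}]\bigr).
\]
Here $q$ is the image of $Q^{\beta^\vee}=Q_k\cdots Q_m$, namely $Q_k$ in case
(C) and $Q_{k_1}Q_{k_2}$ in case (F). In case (C), the elements $ps_k$ and
$ps_\beta s_k$ have the same first $k$ entries, so the second and fourth terms
cancel.

In every case the result is $\Theta(\be^{p\vpi}[\cO^p])$, by
Lemma~\ref{lem:ext} and the inequality $ps_k<p$.
\end{proof}

\subsection{A vanishing lemma}
Write $y*s_i:=\max(y,ys_i)$. For a reduced expression
$z=s_{i_1}\cdots s_{i_r}$, the Hecke product $y*z$ is
$(\cdots(y*s_{i_1})\cdots)*s_{i_r}$. By induction on $r$, we have
$y*z\ge y'z$ whenever $y\ge y'$.

\begin{lem}\label{lem:van}
Let $u\in W^J$, and suppose that $\psi_z\cI^u\ne0$. Then there is an element
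$y$, maximal in $yW_J$, such that $x:=y*z$ can be reached from $u$ by Bruhat
edges with labels in $\Phi^+_{I\setminus\{k\}}$. In particular,
\[
x\vpi=u\vpi\qquad\text{and}\qquad x\ge w_Jz .
\]
\end{lem}

\begin{proof}
For $y\in W$, let $\chi_y$ be the $\bZ[\Lambda]$-linear form on $K_T(G/B)$ that
sends $[\cO^v]$ to $1$ if $v\le y$, and to $0$ otherwise. By triangularity,
these forms have no common nonzero kernel element. The conditions
$\mcr{v}\le y$ and $v\le\mxr{y}$ are equivalent, so
$\chi_y\partial_J=\chi_{\mxr{y}}$. Likewise $\chi_y\partial_i=\chi_{y*s_i}$.
Therefore $\chi_y\psi_z=\chi_{\mxr{y}*z}$. The hypothesis thus provides an
element $y$, maximal in its coset, such that $\chi_x(\cI^u)\ne0$ for $x=y*z$.

Write $\Gamma^2=(\delta_r,\ldots,\delta_1)$. Translate the corresponding final
part of the alcove path by $-\vpi$, and traverse it backwards. It then starts
at $A_\circ$ and crosses the distinct hyperplanes
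$H_{\delta_1,0},\ldots,H_{\delta_r,0}$. So it is the gallery of a reduced word
in $W$. Completing this word to one for the longest element, we obtain a
reflection order $\delta_1,\ldots,\delta_N$, in which
$\delta_{r+1},\ldots,\delta_N$ are the roots of $\Phi^+_{I\setminus\{k\}}$.

Let $\sB_t$ be the linear operator that sends $[\cO^v]$ to
$[\cO^{vs_{\delta_t}}]$ if $v\to vs_{\delta_t}$ is a Bruhat edge, and to $0$
otherwise. Then $\sB_t^2=0$, and
\[
\cI^u=(1-\sB_1)\cdots(1-\sB_r)[\cO^u].
\]
By Theorem~\ref{thm:dyer}, for any $\sigma$ the coefficient of $[\cO^x]$ in
$(1+\sB_N)\cdots(1+\sB_1)\,\sigma$ is $\chi_x(\sigma)$. For $\sigma=\cI^u$ this
product telescopes to
\[
(1+\sB_N)\cdots(1+\sB_{r+1})[\cO^u].
\]
Since $\chi_x(\cI^u)\ne0$, the required path from $u$ to $x$ exists. The
reflections along it fix $\vpi$, so $x\vpi=u\vpi$. Finally, $y\ge w_J$ gives
$x\ge w_Jz$.
\end{proof}

We use this lemma together with the following observation:
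\begin{equation}\label{eq:obs}
\begin{gathered}
\text{if $x\ge x'$ and $x'\vpi=s_\theta\vpi$, then the entries
$x(1),\ldots,x(k)$}\\
\text{include the greatest letter and do not include $1$.}
\end{gathered}
\end{equation}
Indeed, $x'\vpi-x\vpi$ is a sum of positive roots and $\theta^\vee$ is
dominant. Hence $\pair{x\vpi}{\theta^\vee}\le\pair{s_\theta\vpi}{\theta^\vee}=-1$,
and this inequality is the assertion. Note also that
$w_Js_\beta=s_\theta w_J$, because $w_J\beta=\theta$.

\begin{rema}
The geometry behind these definitions is well known, although we do not need
it. The form $\chi_y$ is the Euler characteristic against the $B$-stable
Schubert variety of $y$. In cases (A) and (C), the class $\cI^u$ is that of the
ideal sheaf of the boundary of an opposite Schubert variety, and its duality
with the Schubert classes goes back to Brion \cite{Br}. Hecke products describe
curve neighborhoods, by Buch and Mihalcea \cite{BM}. Reflection orders with the
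roots of a Levi subgroup at one end are also used in \cite{KNS,LNSX}.
\end{rema}

\section{Chevalley formulas in the maximal parabolic case}

Here we are in case (A) or (C), so that $J=I\setminus\{k\}$.

\begin{thm}[{\cite[Sections~3.1 and 3.2]{KLNS}}]\label{thm:max}
For $w\in W^J$, the following formula holds in $QK_T(G/P_J)$ and is
cancellation-free:
\begin{align*}
[\cO(-\vpi_k)]\star[\cO^w]
={}&\sum_{A\in\A_\lessdot(w,\Gamma(k))}(-1)^{|A|}\,\be^{-\wt(w,A)}\,
[\cO^{\wend(w,A)}]\\
&-Q_k\sum_{\substack{A\in\A_\lessdot(w,\Gamma(k))\\
\wend(w,A^1)\ge\mcr{s_\theta}}}(-1)^{|A|}\,\be^{-\wt(w,A)}\,
[\cO^{\mcr{\wend(w,A)s_\beta}}].
\end{align*}
\end{thm}

\begin{rema}
In type $C$ we have $s_\beta=s_{2\ve_k}$, and this is the formula as stated in
\cite{KLNS}. In type $A$ we have $s_\beta=s_k$, $A^1=\emptyset$, and
$-\wt(w,A)=w\vpi_k$. So the second sum runs over all of
$\A_\lessdot(w,\Gamma(k))$ if $w\ge\mcr{s_\theta}$, and is empty otherwise.
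These are the two cases of the type $A$ theorem there.
\end{rema}

\begin{exa}
Consider $\IG(2,6)$, and let $w=[1,\ol{2},3]$ and $u=[2,\ol{1},3]$. We denote a
Schubert class by the first two entries of its index. Formula \eqref{eq:cl}
gives $L\cdot[\cO^w]=\be^{\ve_1-\ve_2}\cI^w-\cI^u$, where
\[
\cI^w=[1\ol{2}]-[3\ol{2}]-[2\ol{1}]+[3\ol{1}],\qquad
\cI^u=[2\ol{1}]-[3\ol{1}].
\]
We find $\psi_{s_\beta}\cI^w=[12]-[13]-[12]+[13]=0$ and
$\psi_{s_\beta}\cI^u=[12]-[13]$. Hence
\[
L\star[\cO^w]=\be^{\ve_1-\ve_2}\cI^w-\cI^u+Q_2\bigl([12]-[13]\bigr).
\]
The same product is computed in \cite{KLNS} from $22$ admissible sets. (That
example gives all of them the same weight, whereas the definition gives weight
$0$ to those with $A^1\ne\emptyset$.)
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Proposition~\ref{prop:op}, the product is obtained by applying
$1-Q_k\psi_{s_\beta}$ to \eqref{eq:cl}. So we compute $\psi_{s_\beta}\cI^u$ for
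$u=\wend(w,A^1)\in W^J$.

If $\psi_{s_\beta}\cI^u\ne0$, then Lemma~\ref{lem:van} gives $x\in uW_J$ with
$x\ge w_Js_\beta=s_\theta w_J$. Hence $u=\mcr{x}\ge\mcr{s_\theta}$. Conversely,
suppose that $u\ge\mcr{s_\theta}$. Every class $[\cO^v]$ in $\cI^u$ has
$v\in W^J$ and $v\ge\mcr{s_\theta}$, so $v$ is extreme by \eqref{eq:obs}. By
Lemma~\ref{lem:ext}, the operator $\psi_{s_\beta}$ sends $[\cO^v]$ to
$[\cO^{\mcr{vs_\beta}}]$. This proves the formula.

The sign $(-1)^{|A|}=(-1)^{\ell(v)-\ell(w)}$ depends only on $v=\wend(w,A)$.
In the second sum, $\mcr{vs_\beta}=\mcr{s_\theta v}$ determines $v\in W^J$.
Hence neither sum has cancellations.
\end{proof}

\section{Chevalley formulas for two-step flag manifolds}

In this section $G$ is of type $A_{n-1}$ and $J=I\setminus\{k_1,k_2\}$, with
$k_1<k_2$. Recall that $s_\beta$ is the transposition $(k_1,k_2+1)$.

\subsection{Statement of the formulas}
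The diagram automorphism $\omega$ acts by $i\mapsto n-i$ on $I$, and by
$(i,j)\mapsto(n+1-j,n+1-i)$ on roots. Let $\Gamma^*(k_2)$ be the image of
$\Gamma(n-k_2)$ under $\omega$. For $w\in W^J$, consider the following
conditions:
\begin{itemize}
\item[(a$_1$)] $w(1)>w(k_1+1)$ and $w(k_1)>w(k_2)$;
\item[(a$_2$)] $w(k_2)>w(n)$ and $w(k_1+1)>w(k_2+1)$;
\item[(b)] $w(k_1)=n$ and $w(k_2+1)=1$, that is, $w$ is extreme.
\end{itemize}
Let $a_1$, $a_2$, $b$ be $1$ or $0$ according as the corresponding condition
holds or fails.

\begin{thm}[{\cite[Section~4.2]{KLNS}}]\label{thm:two}
Let $w\in W^J$ and $i\in\{1,2\}$. Take $\Gamma=\Gamma(k_1)$ if $i=1$, and
$\Gamma=\Gamma^*(k_2)$ if $i=2$. Write $v_A:=\wend(w,A)$. The following formula
holds in $QK_T(G/P_J)$ and is cancellation-free:
\begin{align*}
[\cO(-\vpi_{k_i})]\star[\cO^w]=\be^{w\vpi_{k_i}}
\sum_{A\in\A_\lessdot(w,\Gamma)}(-1)^{|A|}
\Bigl(&[\cO^{v_A}]-a_i\,Q_{k_i}[\cO^{\mcr{v_As_{k_i}}}]\\
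&-b\,Q_{k_1}Q_{k_2}\bigl([\cO^{\mcr{v_As_\beta}}]
-a_i\,[\cO^{\mcr{v_As_\beta s_{k_i}}}]\bigr)\Bigr).
\end{align*}
\end{thm}

\begin{rema}
In \cite{KLNS} this is stated as six theorems, three for each $i$. They are
organized by the condition (Q) that $w(k_1)>w(k_2)$ and $w(k_1+1)>w(k_2+1)$.
Condition (b) is equivalent to (Q) together with $w(k_1)>w(n)$ and
$w(1)>w(k_2+1)$. For $i=1$, the cases listed there correspond to ours as
follows.
\[
\begin{array}{l|c}
\text{hypothesis in \cite{KLNS}} & (a_1,b)\\ \hline
w(k_1)<w(k_1+1) & (0,0)\\
w(k_1)>w(k_1+1),\ \text{not (Q); two subcases} & (0,0),\ (1,0)\\
\text{(Q)},\ w(k_1)<w(n);\ \text{two subcases} & (0,0),\ (1,0)\\
\text{(Q)},\ w(k_1)>w(n),\ w(1)<w(k_2+1) & (0,0)\\
\text{(Q)},\ w(k_1)>w(n),\ w(k_2+1)<w(1)<w(k_1+1) & (0,1)\\
\text{(Q)},\ w(k_1)>w(n),\ w(1)>w(k_1+1),\ \text{called (Full)} & (1,1)
\end{array}
\]
In the second and third rows, the subcases are the failure and the validity of
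(a$_1$). The cases for $i=2$ are the images of these under $\omega$.
\end{rema}

\begin{exa}
Let $n=6$, $(k_1,k_2)=(2,4)$, and $w=[26|35|14]$, so that $(a_1,b)=(0,1)$.
Denoting Schubert classes by their indices, we have
$\cI^w=[26|35|14]-[36|25|14]$. The operator $\psi_{s_2}$ sends both classes to
$[23|56|14]$, and so annihilates $\cI^w$. The theorem gives
\[
[\cO(-\vpi_2)]\star[\cO^w]=\be^{w\vpi_2}
\Bigl(\cI^w-Q_2Q_4\bigl([12|35|46]-[13|25|46]\bigr)\Bigr).
\]
\end{exa}

\subsection{Proof of the formulas}
The automorphism $\omega$ induces a ring isomorphism
$QK_T(G/P_J)\cong QK_T(G/P_{\omega(J)})$, which applies $\omega$ to the indices
of Schubert classes, to weights, and to the indices of the $Q_i$. Here
$\omega(w)(j)=n+1-w(n+1-j)$. It interchanges the statements for $i=1$ and
$i=2$. So we may assume that $i=1$, which is case (F), with $k=k_1$.

By \eqref{eq:cl} and Proposition~\ref{prop:op}, the product equals
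$\be^{w\vpi}\,\Theta\,\cI^w$. In what follows, $v\in W^J$ denotes any of the
elements $v_A$. A Bruhat edge labeled by a root of $\Gamma(k)$ raises an entry
in a position $\le k$, and lowers one in a position $>k$. Hence
\begin{equation}\label{eq:mono}
v(j)\ge w(j)\ \text{ for }j\le k,\qquad v(j)\le w(j)\ \text{ for }j>k.
\end{equation}
In particular, each of the conditions (a$_1$) and (b) passes from $w$ to $v$.

\begin{lem}\label{lem:a}
If {\rm(a$_1$)} fails, then $\psi_{s_k}\cI^w=0$ and $\psi_{s_ks_\beta}\cI^w=0$.
\end{lem}

\begin{proof}
Suppose that $\psi_{s_k}\cI^w\ne0$, and take $x=y*s_k$ as in
Lemma~\ref{lem:van}. Let $E_1(x)$ and $E_2(x)$ be the sets of entries in the
first two blocks of $x$. The permutation $y$ decreases on each block, and $x$
is obtained from it by sorting positions $k$ and $k+1$ into decreasing order.
So $x(k)$ exceeds every element of $E_2(x)$, and $x(k+1)$ is smaller than every
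element of $E_1(x)$. Thus
\[
\max E_1(x)>\max E_2(x),\qquad \min E_1(x)>\min E_2(x).
\]
Along the path from $w$ to $x$, the set $E_1$ stays fixed, while $E_2$ can
change only by trading an entry for a larger one from the third block. Hence
the same two inequalities hold for $w$. This is condition (a$_1$), which proves
the first assertion.

The second assertion follows from the identity
$\psi_{s_ks_\beta}=\psi_{s_{k_2}}\psi_{s_{k_1}}$. By Lemma~\ref{lem:pt}, it
suffices to check this on $[\cO^p]$. There, both sides move $p(k+1)$ to the
first block, $1$ to the second block, and $n$ to the third.
\end{proof}

\begin{lem}\label{lem:b}
If {\rm(b)} fails, then $\psi_{s_\beta}\cI^w=\psi_{s_ks_\beta}\cI^w$.
\end{lem}

\begin{proof}
Since (b) fails, we have $w(k)\ne n$, or $w(1)=1$, or $w(k+1)=1$.

In the first two cases, both sides vanish. Indeed, let $z$ be $s_\beta$ or
$s_ks_\beta$. The reflection $s_k$ fixes $s_\beta\vpi$, so
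$w_Jz\vpi=s_\theta\vpi$. If $\psi_z\cI^w\ne0$, then Lemma~\ref{lem:van} and
\eqref{eq:obs} show that the first block of $w$ contains $n$ and does not
contain $1$.

In the third case, $v(k+1)=1$ by \eqref{eq:mono}. When
$\partial_k\partial_{k+1}\cdots\partial_{k_2}\cdots\partial_{k+1}\partial_k$ is
applied to $[\cO^v]$, its rightmost factor puts $1$ in position $k$, and the
middle factors leave it there. So the leftmost factor acts trivially, and
$\psi_{s_\beta}[\cO^v]=\psi_{s_ks_\beta}[\cO^v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Consider first the term $\psi_{s_k}\cI^w$ of $\Theta\,\cI^w$. If (a$_1$) fails,
it is zero by Lemma~\ref{lem:a}. If (a$_1$) holds, then
$v(k)>v(k_2)\ge v(k+1)$, and so $\psi_{s_k}[\cO^v]=[\cO^{\mcr{vs_k}}]$.

Next consider $(\psi_{s_\beta}-\psi_{s_ks_\beta})\cI^w$. If (b) fails, it is
zero by Lemma~\ref{lem:b}. If (b) holds, then every $v$ is extreme, and
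Lemma~\ref{lem:ext} evaluates both operators on $[\cO^v]$. By
Lemma~\ref{lem:a}, the contribution of the second operator can be dropped when
(a$_1$) fails. This proves the formula.

It remains to exclude cancellations. The sign $(-1)^{|A|}$ depends only on $v$,
and $v$ can be recovered from the index of each term in which it occurs:
\begin{itemize}
\item under (a$_1$), the entries $v(k+1)$ and $v(k)$ are the minimum of the
first block of $\mcr{vs_k}$ and the maximum of its second block, respectively;
\item under (b), we have $\mcr{vs_\beta}=\mcr{s_\theta v}$;
\item under both conditions, $v$ is obtained from $\mcr{vs_\beta s_k}$ by
moving the minimum of the first block to the second block, $1$ to the third,
and $n$ to the first.
\end{itemize}
Finally, the two kinds of terms with monomial $Q_{k_1}Q_{k_2}$ never share a
Schubert class, since the letter $1$ lies in the first block of
$\mcr{vs_\beta}$ and in the second block of $\mcr{vs_\beta s_k}$.
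\end{proof}

\end{document}
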